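\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lab}{\mathcal{L}}
\newcommand{\spacetime}[2]{\langle #1_{\mathit{space}},\ #2_{\mathit{time}}\rangle}

\title{Simple Vertex-Label Distance Oracles for Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
A vertex-label distance oracle is asked how far a vertex $u$ is from the
nearest vertex that carries a label $\lambda$. For directed planar graphs with
$n$ vertices and arc lengths in $[1,N]$, Mozes and Skop gave a
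$(1+\eps)$-approximate oracle with space $O(\eps^{-1}n\lg n\lg(nN))$, query
time $O(\lg\lg n\lg\lg(nN)+\eps^{-1})$ and construction time
$O(\eps^{-2}n\lg^3 n\lg(nN))$. Their proof modifies the inner workings of
Thorup's distance oracle. We give a short deterministic construction with the
same bounds, and prove it correct without using any result on distance oracles.
Every stored connection is the outcome of a binary search along a separator
path. A first round of searches, guided by Dijkstra's algorithm, yields a slow
oracle. A second round, guided by the slow oracle, yields the fast one.
\end{abstract}

\section{Introduction}

Suppose you have just arrived in an unfamiliar city, full of one-way streets,
and you need a pharmacy. Any pharmacy will do, and all you want to know is how
far the nearest one is. A map service that expects many such questions, about
many kinds of places, would like to prepare for them without tabulating the
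answer for every location and every kind of place.

We model the map as a directed planar graph whose vertices have labels. A
\emph{vertex-label distance oracle} receives a vertex $u$ and a label
$\lambda$, and estimates the distance from $u$ to the nearest
$\lambda$-labeled vertex. It has \emph{$(1+\eps)$-stretch} if its estimate
always lies between that distance and $1+\eps$ times that distance. As
in~\cite{MS}, we write $\spacetime{O(S)}{O(T)}$ for an oracle of size $O(S)$
with query time $O(T)$, and $N$ for the ratio between the longest and the
shortest arc.

\paragraph{Our results and approach}
We give a simpler proof of the main theorem of Mozes and Skop~\cite{MS}:
directed planar graphs have a $(1+\eps)$-stretch
$\spacetime{O(\eps^{-1}n\lg n\lg(nN))}{O(\lg\lg n\lg\lg(nN)+\eps^{-1})}$
vertex-label distance oracle that can be built in
$O(\eps^{-2}n\lg^3 n\lg(nN))$ time (Theorem~\ref{thm:main}).

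Like~\cite{MS}, we follow Thorup~\cite{Thorup} in separating the graph
recursively by short directed paths, and in storing $O(\eps^{-1})$ connections
between a vertex and a separator path. The difficulty is that a query may
inspect only one level of the recursion. Some connections must therefore
describe distances in the whole graph, although there is no time to explore the
whole graph at every node of the recursion. In~\cite{MS} this is achieved by
adding an apex for each label to each region, and by building, for each
separator path, auxiliary graphs out of reduced ancestor paths and their
connections. Thorup's procedure for computing connections, which is quoted
without proof, is then run on these graphs with a special-purpose shortest path
routine.

We replace all of this by two observations.
\begin{enumerate}
\item If the connections are indexed by a rounded distance, then each of them
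can be defined as the outcome of a binary search along the path. The number of
connections is then bounded by definition, and the connections of a label are
the entrywise maximum of those of its vertices. Within a region, the searches
can be run together using Dijkstra's algorithm (Lemma~\ref{lem:local}).
\item These local connections already form an oracle for the whole graph, which
is too slow by a logarithmic factor. But it is fast enough to guide a second
binary search, which finds the global connections of each label
(Lemma~\ref{lem:global}).
\end{enumerate}
There are no apices, reduced paths or auxiliary graphs. Vertices need no global
connections, and a region is just a set of vertices, so no holes have to be
maintained. The only outside tools are Dijkstra's algorithm, textbook facts on
planar graphs, and a static dictionary.

\section{Related Work}

Thorup~\cite{Thorup} constructed $(1+\eps)$-stretch vertex-vertex oracles for
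directed and undirected planar graphs, and Klein~\cite{Klein} independently
treated the undirected case. Vertex-label queries were introduced, for general
graphs, by Hermelin, Levy, Weimann and Yuster~\cite{HLWY}. Li, Ma and
Ning~\cite{LMN} gave a $(1+\eps)$-stretch vertex-label oracle for undirected
planar graphs, and Evald, Fredslund-Hansen and Wulff-Nilsen~\cite{EFW} gave
exact ones. For directed planar graphs, Laish and Mozes~\cite{LM} extended the
oracle of~\cite{MS} to support label changes, with query time
$O(\eps^{-1}\lg n\lg\lg(nN))$. We know of no proof of the bounds of~\cite{MS}
other than the original one.

Much of our outline is inherited. The layering (Lemma~\ref{lem:layers}), the
search over scales, and the idea of bounding each region by a constant number
of paths, its \emph{frame}, are from~\cite{Thorup}. So is the idea of bisecting
a path while running Dijkstra's algorithm on shrinking subgraphs, of which
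Lemma~\ref{lem:local} is a variant. A related divide and conquer is used for
offline incremental shortest paths by G\'orkiewicz and Karczmarz~\cite{GK}.
Recursing on one fixed dual spanning tree follows~\cite{KMS,MS}. Answering a
query at the deepest region that contains both $u$ and $\lambda$, and finding
that region with a dictionary, are from~\cite{MS}. Laish and Mozes~\cite{LM}
obtain connections for a set of vertices by merging and thinning those of its
parts.

The closest precedent for our second round is the diameter algorithm of An,
Kadria, Mulzer and Roditty~\cite{AKMR}. They select connections on implicitly
represented tree paths by querying Thorup's complete oracle, and they split the
length of a route into two terms as we do in Section~\ref{sec:tables}. Here the
oracle that is queried is just the first half of the construction itself.

\section{Preliminaries}

Let $G$ be a directed planar graph with $n$ vertices and arc lengths in
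$[1,N]$. We may assume that $G$ has no loops or parallel arcs, so it has $O(n)$
arcs. We may also assume that it is weakly connected, by building one oracle
per component. Paths are simple and directed, except for paths in trees.
When we ignore directions we speak of edges. The length of a path $P$ is $|P|$,
and $P[x,y]$ is its subpath from $x$ to $y$. For a graph $H$, $|H|$ is the
number of its vertices and arcs, and $\delta_H$ is its distance function.
Distances to or from a set of vertices are minima over the set. Labels are
integers in $\{1,\dots,n\}$. The set of vertices with label $\lambda$ is
$V_\lambda$, and $\delta_H(u,\lambda)=\delta_H(u,V_\lambda\cap V(H))$. We work
in the word RAM model, with constant-time arithmetic on lengths.

A simple planar graph with at least three vertices can be embedded and extended
to a triangulation in linear time. We use the following standard consequence of
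planar duality and the Jordan curve theorem.

\begin{proposition}\label{prop:jordan}
Let $T$ be a spanning tree of a plane triangulation. The edges not in $T$ form
a spanning tree $T^*$ of the dual graph, of maximum degree at most $3$. Let
$e=xy$ be an edge on the path of $T^*$ between faces $f$ and $f'$. Then every
undirected path from a corner of $f$ to a corner of $f'$ contains a vertex of
the path of $T$ between $x$ and $y$.
\end{proposition}

\begin{proposition}[\cite{HMP}]\label{prop:dict}
A set of $m$ word-size keys can be stored in $O(m)$ space, deterministically
and in $O(m\lg m)$ time, so that a key and a pointer attached to it can be
looked up in constant time.
\end{proposition}

Most of the paper deals with a single scale of distances.

\begin{definition}
A \emph{scale-$(\alpha,\eps)$ oracle} for $G$ answers a query $(u,\lambda)$
with a value $d\ge\delta_G(u,\lambda)$, possibly $\infty$, such that
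$d\le\delta_G(u,\lambda)+\eps\alpha$ whenever $\delta_G(u,\lambda)\le\alpha$.
\end{definition}

Given $\alpha>0$ and $0<\eps\le1$, let $K=\lceil 7/\eps\rceil$ and multiply all
lengths by $K/\alpha$. It then suffices to estimate distances of at most $K$
with additive error at most $7$. We use these units until
Section~\ref{sec:final}.

\section{Decomposing the Graph}\label{sec:decomp}

This section contains every use that we make of planarity.

\subsection{Layered graphs}

\begin{definition}
A directed graph $H$ is \emph{layered} if it comes with a simple undirected
planar graph $\Delta$ and a spanning tree $T$ of $\Delta$, as follows. The
graph $\Delta$ contains all vertices and edges of $H$ and one more vertex $o$,
which is the root of $T$. Every root path of $T$, with $o$ removed, is divided
into at most three vertex-disjoint \emph{segments}. Each segment is a directed
path of $H$ of length at most $K$, and may point towards the root or away from
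it.
\end{definition}

\begin{lemma}\label{lem:layers}
In $O(n\lg n)$ time one can find layered subgraphs $G_1,G_2,\dots$ of $G$ such
that each vertex belongs to at most three of them, and each path of length at
most $K$ is contained in one of them.
\end{lemma}

\begin{proof}
We partition the vertices into layers $L_1,L_2,\dots$. Let $R_t$ be $G$ with
$L_1,\dots,L_{t-1}$ deleted. Let $Z_1$ consist of one arbitrary vertex. For
$t>1$, let $Z_t$ be the set of vertices of $R_t$ that are joined by an edge to
an earlier layer. Put
\[
L_t=\begin{cases}
\{v:\delta_{R_t}(Z_t,v)\le K\} & \text{if $t$ is odd,}\\
\{v:\delta_{R_t}(v,Z_t)\le K\} & \text{if $t$ is even.}
\end{cases}
\]
Dijkstra's algorithm, stopped at distance $K$, finds $L_t$ and a shortest path
forest of $L_t$ with roots $Z_t$. It scans only arcs incident to $L_t$, so the
total time is $O(n\lg n)$. Since $Z_t\subseteq L_t$ for all $t$, each vertex of
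$Z_t$ with $t>1$ has a neighbor in $L_{t-1}$. Make such a neighbor its parent.
This joins the forests into a spanning tree whose root paths visit the layers
in order, and meet each layer in a directed path of length at most $K$.

Let $G_t$ be induced by $L_t\cup L_{t+1}\cup L_{t+2}$. To obtain $\Delta$ and
$T$, add a vertex $o$ and make it the parent of all of $Z_t$. For $t=1$ this
adds a pendant vertex. For $t>1$ it amounts to contracting the connected set
$L_1\cup\dots\cup L_{t-1}$. In both cases $\Delta$ is planar, so $G_t$ is
layered.

Let $P$ be a path with $|P|\le K$, let $L_t$ be the earliest layer it meets,
and let $x\in L_t$ be on $P$. Let $s$ be the odd one of $t+1$ and $t+2$.
Suppose that $y$ comes after $x$ on $P$ and lies in $R_s$. Since $x$ is not in
$R_s$, the maximal subpath of $P$ that ends at $y$ and stays in $R_s$ starts in
$Z_s$. Hence $y\in L_s$. So no vertex after $x$ lies beyond $L_{t+2}$. The
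symmetric argument, with the even one of $t+1$ and $t+2$, handles the vertices
before $x$. Thus $P$ is contained in $G_t$.
\end{proof}

\subsection{The recursive decomposition}

\begin{lemma}\label{lem:decomp}
For a layered graph $H$ with at most $n$ vertices one can compute, in
$O(|H|\lg n)$ time, a rooted tree $\T$ with $O(|H|)$ nodes and depth
$O(\lg n)$, and for each node $r$ a set $U_r$ of vertices and a set $S_r$ of
$O(1)$ segments, such that:
\begin{enumerate}
\item[(a)] The set $U_r$ of the root is $V(H)$. The sets $U_s$ of the children
$s$ of any node $r$ are disjoint subsets of $U_r$.
\item[(b)] If a path of $H$ starts in $U_r$ and meets no segment of $S_r$, then
$r$ has a child $s$ such that all vertices of the path are in $U_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $H$ has a single vertex, take one node, with that vertex as its segment.
Otherwise triangulate $\Delta$, and let $T^*$ be as in
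Proposition~\ref{prop:jordan}. The nodes of $\T$ are subtrees of $T^*$, and the
root is $T^*$ itself. A \emph{boundary edge} of a node $r$ is an edge of $T^*$
that joins a face in $r$ to a face outside $r$. Every node will have at most
three boundary edges. We choose a face $c_r$ of $r$ as follows, and let the
children of $r$ be the components of $r-c_r$.
\begin{itemize}
\item If $r$ has at most two boundary edges, $c_r$ is a centroid of $r$. Each
child then has at most half the faces of $r$.
\item If $r$ has three boundary edges, $c_r$ is the median in $r$ of their
three inner ends. Each child then inherits at most one of these edges.
\end{itemize}
Each child gains one boundary edge, which leads to $c_r$. So it has at most
three in the first case, and at most two in the second. It follows that the
number of faces halves at least every two levels. Each level takes $O(|H|)$
time.

Assign to each vertex $v$ of $H$ an incident face $f(v)$, and let
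$U_r=\{v:f(v)\in r\}$. This gives (a). Consider the three corners of $c_r$ and
the endpoints in $\Delta$ of the boundary edges of $r$. Let $S_r$ consist of
the segments of the root paths to these at most nine vertices.

Suppose that $P$ starts at $u\in U_r$ and avoids $S_r$. Then $u$ is not a
corner of $c_r$, so $f(u)$ lies in a child $s$ of $r$. If some vertex $w$ of
$P$ had $f(w)\notin s$, the path of $T^*$ from $f(u)$ to $f(w)$ would contain a
boundary edge $xy$ of $s$. This edge is a boundary edge of $r$ or a side of
$c_r$, so $S_r$ covers the root paths to $x$ and $y$, except for $o$. By
Proposition~\ref{prop:jordan}, $P$ meets one of these two root paths. As $o$ is
not on $P$, this is a contradiction, and (b) follows.
\end{proof}

Segments are stored by their endpoints only. Each vertex of $T$ records the top
of its segment, its depth, its distance along the segment from that top, and
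its $2^i$-th ancestors for all $i$. This takes $O(|H|\lg n)$ time and space. In
$O(\lg n)$ time we can then find the $i$-th vertex of a segment, the position
of a given vertex on a segment (if it is on it), and the length of any prefix
of a segment.

\section{Scale-$(\alpha,\eps)$ Vertex-Label Distance Oracle}

Fix a layered graph $H$ and its decomposition $\T$, and write $\delta$ for
$\delta_H$.

\subsection{Connection tables}\label{sec:tables}

Let $Q=q_1,\dots,q_k$ be a segment, listed in the direction of its arcs, and
let $p_i=|Q[q_1,q_i]|\in[0,K]$. Then
\begin{equation}\label{eq:along}
\delta(q_h,q_i)\le p_i-p_h\qquad\text{for } h\le i.
\end{equation}
A route that goes from $u$ to $q_h$, follows $Q$ to $q_i$, and continues to a
set $X$ has length $(\delta(u,q_h)-p_h)+(\delta(q_i,X)+p_i)$. For each integer
bound on the first term we would like to know how early $u$ can enter $Q$. For
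each bound on the second we would like to know how late we can leave $Q$. Let
$J=\{-K,-K+1,\dots,4K\}$.

\begin{definition}
An \emph{out-table} of a vertex $u$ on $Q$ is a non-increasing array
$A:J\to\{1,\dots,k+1\}$ such that
\[
A[j]=i\le k\quad\text{implies}\quad \delta(u,q_i)-p_i\le j .
\]
It \emph{covers} a $u$-to-$q_i$ path $P$ \emph{with slack $e$} if $A[j]\le i$
for some $j\le |P|-p_i+e$.

An \emph{in-table} of a vertex set $X$ on $Q$ is a non-decreasing array
$B:J\to\{0,\dots,k\}$ such that
\[
B[j]=i\ge 1\quad\text{implies}\quad \delta(q_i,X)+p_i\le j .
\]
It \emph{covers} a $q_i$-to-$X$ path $P$ \emph{with slack $e$} if $B[j]\ge i$
for some $j\le |P|+p_i+e$.
\end{definition}

For such tables let $A\oplus B=\min\{j+j':A[j]\le B[j']\}$, where
$\min\emptyset=\infty$.

\begin{lemma}\label{lem:join}
The value $A\oplus B$ is at least $\delta(u,X)$, and can be computed in $O(K)$
time. If $A$ covers a $u$-to-$q_i$ path $P$ with slack $e$, and $B$ covers a
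$q_i$-to-$X$ path $P'$ with slack $e'$, then $A\oplus B\le|P|+|P'|+e+e'$.
\end{lemma}

\begin{proof}
If $a=A[j]\le B[j']=b$, then $1\le a\le b\le k$, and~\eqref{eq:along} gives
$\delta(u,X)\le\delta(u,q_a)+p_b-p_a+\delta(q_b,X)\le j+j'$. As $j$ grows, the
least $j'$ with $A[j]\le B[j']$ can only decrease, so one scan of the two
arrays finds the minimum. For the last claim, add the two inequalities in the
definition of covering.
\end{proof}

\subsection{Local tables}

Ideally, each entry of an out-table would be found by binary search on the
non-increasing sequence $\delta(u,q_i)-p_i$. We cannot afford these distances.
Instead we run all the searches together, and answer each comparison in the
subgraph induced by the vertices that are currently asking it.

\begin{lemma}\label{lem:local}
Let $F$ be a subgraph of $H$ and let $Q$ be a segment, not necessarily
contained in $F$. In $O(K|F|\lg^2 n)$ time one can compute, for every vertex
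$u$ of $F$, an out-table of $u$ and an in-table of $\{u\}$ on $Q$. They cover
with slack $2$ all paths in $F$ of length at most $2K$ from $u$ to $Q$ and from
$Q$ to $u$, respectively.
\end{lemma}

\begin{proof}
We construct the out-tables, using only~\eqref{eq:along} and $|p_i|\le K$. The
in-tables are obtained by reversing all arcs and the order of $Q$, and negating
every $p_i$.

Place a \emph{token} $(w,j)$, for each $w\in V(F)$ and $j\in J$, at the
interval $[1,k+1]$. An interval $[a,b]$ with $a<b$ that holds tokens is
processed as follows. Let $m=\lfloor(a+b)/2\rfloor$, let $W$ be the set of
vertices that have a token at $[a,b]$, and let $F[W]$ be the subgraph of $F$
induced by $W$. For all $w\in W$ compute
\[
\varphi(w)=\min\{\delta_{F[W]}(w,q_h)-p_h:\ h\le m,\ q_h\in W\}.
\]
This is one run of Dijkstra's algorithm on the reverse of $F[W]$, with initial
keys $-p_h$. A token $(w,j)$ moves \emph{left}, to $[a,m]$, if
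$\varphi(w)\le j$. Otherwise it moves \emph{right}, to $[m+1,b]$. When it
reaches an interval $[i,i]$, we set $A_w[j]=i$.

There are $O(\lg n)$ levels of intervals. On each level a vertex has $|J|$
tokens, so it belongs to $O(K)$ sets $W$. Hence a level takes $O(K|F|\lg n)$
time.

Each $A_w$ is an out-table. If two tokens of $w$ part, the one with the larger
$j$ goes left, so $A_w$ is non-increasing. If $A_w[j]=i\le k$, then $(w,j)$
moved left at a step with $m=i$. By~\eqref{eq:along},
$\delta(w,q_i)-p_i\le\varphi(w)\le j$ at that step.

Now let $P$ be a $u$-to-$q_i$ path in $F$ with $|P|\le 2K$. For each vertex $w$
of $P$ let $j_w=\lceil\, |P[w,q_i]|-p_i\rceil$, and let $j=j_u+1$. All these
numbers are in $J$, and $j\le|P|-p_i+2$, so it suffices to show that
$A_u[j]\le i$. We follow the token $(u,j)$ together with the tokens $(w,j_w)$,
for $w$ on $P$. Suppose that they are all at one interval containing $i$, as
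they are initially. If this interval is $[i,i]$ we are done. Otherwise it is
processed, and $P$ is contained in $F[W]$.
\begin{itemize}
\item If $m\ge i$, then $\varphi(w)\le|P[w,q_i]|-p_i\le j_w$ for every $w$ on
$P$. All our tokens move left, to an interval containing $i$.
\item If $m<i$ and $(u,j)$ moves left, then $A_u[j]\le m<i$ and we are done.
\item If $m<i$ and $(u,j)$ moves right, then for every $w$ on $P$,
\[
\varphi(w)\ \ge\ \varphi(u)-|P[u,w]|\ >\ j-|P[u,w]|\ \ge\ |P[w,q_i]|-p_i+1\ >\ j_w .
\]
All our tokens move right, to an interval containing $i$.
\end{itemize}
The claim follows by induction on the length of the interval.
\end{proof}

For a node $r$ of $\T$, let $H_r$ consist of $U_r$ and all arcs whose tail is
in $U_r$, together with their heads. Let $\Lab_r$ be the set of labels that
occur in $U_r$. Apply Lemma~\ref{lem:local} to $F=H_r$ and each $Q\in S_r$, and
keep the following tables.
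\begin{enumerate}
\item For each $u\in U_r$, its out-table $A_{r,Q,u}$.
\item For each $\lambda\in\Lab_r$, the entrywise maximum $B_{r,Q,\lambda}$ of
the in-tables of the $\lambda$-labeled vertices of $U_r$. This is an in-table
of $V_\lambda\cap V(H)$, and it covers every path that one of those tables
covers.
\end{enumerate}
By Lemma~\ref{lem:decomp}(a), the nodes $r$ with $u\in U_r$ form a path
starting at the root of $\T$. We store them in an array for $u$, along with the
out-tables of $u$. The pairs $(r,\lambda)$ with $\lambda\in\Lab_r$ are the keys
of a dictionary (Proposition~\ref{prop:dict}), which points to their in-tables.
Each arc lies in $O(\lg n)$ graphs $H_r$, so $\sum_r|H_r|=O(|H|\lg n)$. Thus we
have used $O(K|H|\lg n)$ space and $O(K|H|\lg^3 n)$ time so far.

These tables already form a slow oracle. Define
\[
d_0(u,\lambda)=\min\{A_{r,Q,u}\oplus B_{r,Q,\lambda}:\
u\in U_r,\ \lambda\in\Lab_r,\ Q\in S_r\}.
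\]

\begin{lemma}\label{lem:slow}
The value $d_0(u,\lambda)$ is at least $\delta(u,\lambda)$, and can be computed
in $O(K\lg n)$ time. If $\delta(u,\lambda)\le 2K$, then
$d_0(u,\lambda)\le\delta(u,\lambda)+4$.
\end{lemma}

\begin{proof}
The first two claims follow from Lemma~\ref{lem:join}. Let $P$ be a shortest
path from $u$ to $V_\lambda$, with $|P|\le2K$. Let $r$ be the deepest node such
that $U_r$ contains all vertices of $P$. Then $\lambda\in\Lab_r$, and $P$ lies
in $H_r$. By Lemma~\ref{lem:decomp}(b), $P$ has a vertex $q$ on some
$Q\in S_r$. The tables $A_{r,Q,u}$ and $B_{r,Q,\lambda}$ cover the two parts of
$P$ on either side of $q$, each with slack $2$. Now apply Lemma~\ref{lem:join}.
\end{proof}

\subsection{Global tables}

The table $B_{r,Q,\lambda}$ is only guaranteed to cover paths inside $H_r$.
With the slow oracle at hand, an ordinary binary search gives a table that
covers paths anywhere in $H$.

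\begin{lemma}\label{lem:global}
For any segment $Q$ and label $\lambda$ one can compute, in $O(K^2\lg^2 n)$
time, an in-table $B^*_{Q,\lambda}$ of $V_\lambda\cap V(H)$ on $Q$ that covers
with slack $5$ all paths in $H$ of length at most $K$ from $Q$ to $V_\lambda$.
\end{lemma}

\begin{proof}
For each $j\in J$, start with the interval $[a,b]=[0,k]$. While $a<b$, let
$m=\lceil(a+b)/2\rceil$ and test whether $d_0(q_m,\lambda)+p_m\le j$. If so,
set $a=m$, and if not, set $b=m-1$. Let $B^*_{Q,\lambda}[j]$ be the final value
of $a$. In all we make $O(K\lg n)$ tests, each in $O(K\lg n)$ time.

If two searches part, the one with the larger $j$ takes the upper half, so the
array is non-decreasing. A nonzero entry has passed its test, and
$d_0\ge\delta$. Hence the array is an in-table.

Let $P$ be a path from $q_i$ to $V_\lambda$ with $|P|\le K$, and let
$j=\lceil\,|P|+p_i\rceil+4\in J$. For every $m\le i$, \eqref{eq:along} gives
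$\delta(q_m,\lambda)\le p_i-p_m+|P|\le 2K$. By Lemma~\ref{lem:slow},
$d_0(q_m,\lambda)+p_m\le|P|+p_i+4\le j$. So in the search for $j$ no test fails
at an index $m\le i$, and $b$ never drops below $i$. Therefore
$B^*_{Q,\lambda}[j]\ge i$, and $j\le|P|+p_i+5$.
\end{proof}

We compute $B^*_{Q,\lambda}$ for every node $r$, every $Q\in S_r$ and every
$\lambda\in\Lab_r$, and store it under the key $(r,\lambda)$. Since
$\sum_r|\Lab_r|=O(|H|\lg n)$, this takes $O(K|H|\lg n)$ space and
$O(K^2|H|\lg^3n)$ time.

\paragraph{The query algorithm}
Given $(u,\lambda)$, find the deepest node $r$ with $u\in U_r$ and
$\lambda\in\Lab_r$, and return
\[
d(u,\lambda)=\min_{Q\in S_r}\ A_{r,Q,u}\oplus B^*_{Q,\lambda}.
\]
If there is no such node, then $\lambda$ does not occur in $H$, and we return
$\infty$.

\begin{lemma}\label{lem:fast}
The value $d(u,\lambda)$ is at least $\delta(u,\lambda)$, and can be computed
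in $O(\lg\lg n+K)$ time. If $\delta(u,\lambda)\le K$, then
$d(u,\lambda)\le\delta(u,\lambda)+7$.
\end{lemma}

\begin{proof}
The sets $\Lab_r$ shrink along the $O(\lg n)$ nodes in the array of $u$, so
binary search finds $r$ with $O(\lg\lg n)$ dictionary lookups. The first two
claims now follow from Lemma~\ref{lem:join}.

Let $P$ be a shortest path from $u$ to $V_\lambda$, with $|P|\le K$. If $P$
avoided $S_r$, then by Lemma~\ref{lem:decomp}(b) both of its ends would lie in
$U_s$ for some child $s$, contrary to the choice of $r$.\footnote{Here it
matters that $S_r$ includes the paths that bound $r$. The query
in~\cite[Section~5]{MS} uses only the cycle that splits the region, on the
assumption that a shortest path meets it. We do not see how to justify this
assumption when the nearest $\lambda$-labeled vertex is outside the region.}
Let $q$ be the first vertex of $P$ that lies on a segment $Q\in S_r$. By
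Lemma~\ref{lem:decomp}(b) again, all vertices before $q$ are in $U_r$. Hence
$P[u,q]$ lies in $H_r$, and $A_{r,Q,u}$ covers it with slack $2$. The table
$B^*_{Q,\lambda}$ covers the rest of $P$ with slack $5$. Now apply
Lemma~\ref{lem:join}.
\end{proof}

\begin{lemma}\label{lem:scale}
For all $\alpha>0$ and $0<\eps\le1$, a
$\spacetime{O(\eps^{-1}n\lg n)}{O(\lg\lg n+\eps^{-1})}$ scale-$(\alpha,\eps)$
oracle for $G$ can be built in $O(\eps^{-2}n\lg^3n)$ time.
\end{lemma}

\begin{proof}
Build the structure above for each graph $G_t$ of Lemma~\ref{lem:layers}. The
sizes of these graphs sum to $O(n)$. Answer $(u,\lambda)$ with the least of the
answers of the at most three graphs that contain $u$. They are subgraphs of
$G$, so no answer is below $\delta_G(u,\lambda)$. If
$\delta_G(u,\lambda)\le K$, one of them contains a shortest path from $u$ to
$V_\lambda$, and by Lemma~\ref{lem:fast} it errs by at most $7$. In the
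original units, $K$ is $\alpha$ and $7$ is $7\alpha/K\le\eps\alpha$.
\end{proof}

\subsection{Vertex-Label Distance Oracle}\label{sec:final}

We return to the original lengths. It remains to find the right scale for a
query.

\begin{theorem}\label{thm:main}
Let $G$ be a vertex-labeled directed planar graph with $n$ vertices and arc
lengths in $[1,N]$, and let $0<\eps\le1$. A $(1+\eps)$-stretch
\[
\spacetime{O(\eps^{-1}n\lg n\lg(nN))}{O(\lg\lg n\lg\lg(nN)+\eps^{-1})}
\]
vertex-label distance oracle for $G$ can be built deterministically in
$O(\eps^{-2}n\lg^3n\lg(nN))$ time.
\end{theorem}

\begin{proof}
Let $t=\lceil\lg(nN)\rceil$. For $i=0,\dots,t$, use Lemma~\ref{lem:scale} to
build a \emph{coarse} scale-$(2^i,1)$ oracle and a \emph{fine}
scale-$(2^{i+1},\eps/4)$ oracle. This gives the claimed space and construction
time.

Consider a query $(u,\lambda)$, and let $D=\delta_G(u,\lambda)$. If $u$ has
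label $\lambda$, return $0$. Otherwise $D\ge1$. Say that $i$ \emph{succeeds} if
the $i$-th coarse oracle returns at most $2^{i+1}$, and that it \emph{fails}
otherwise. Success implies $D\le2^{i+1}$, and failure implies $D>2^i$. We
declare that $-1$ fails, which is consistent with $D\ge 1$.

If $t$ fails, then $D>nN$, so $D=\infty$ and we return $\infty$. Otherwise run
a binary search between $-1$ and $t$, keeping a failing lower end and a
succeeding upper end. It finds an $i$ such that $i-1$ fails and $i$ succeeds,
so $2^{i-1}<D\le2^{i+1}$. Return the answer of the $i$-th fine oracle. It is at
least $D$ and at most $D+(\eps/4)2^{i+1}\le(1+\eps)D$. We made $O(\lg\lg(nN))$
coarse queries, each in $O(\lg\lg n)$ time, and one fine query, in
$O(\lg\lg n+\eps^{-1})$ time.
\end{proof}

\section{Concluding Remarks}

After Section~\ref{sec:decomp}, the argument uses only the two properties in
Lemma~\ref{lem:decomp} and the fact that segments are short directed paths. In
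particular, it never needs them to be shortest paths. Distances from a label to
a vertex are handled by reversing the arcs, and giving each vertex its own
label yields a vertex-vertex oracle.

\paragraph{Related problems}
The factor $\eps^{-2}$ in the construction time arises only in
Lemma~\ref{lem:global}, where each of $O(\eps^{-1})$ searches pays for complete
queries to the slow oracle. Can these searches share their work, as those of
Lemma~\ref{lem:local} do? The product $\lg\lg n\lg\lg(nN)$ in the query time
arises because the node $r$ is located anew at every scale that is tested. It
would be interesting to replace this product by a sum.

\end{document}
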